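\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact exponents of a self-organized critical slope model
with incommensurate pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional critical slope model, equivalent to an elastic line
dragged at one end, is solved for a sinusoidal pinning force with
random phases. When the period of the force is incommensurate with the
toppling unit, the exponents are neither those of periodic pinning nor
those of random pinning. For almost every period and every sufficiently
small amplitude we prove that the avalanche size exponent is
$\tau_s=10/7$, the avalanche dimension is $D=7/4$ and the roughness
exponent is $\zeta=3/4$. No scaling hypothesis or renormalization group
input is used. The accepted classification of these models into two
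universality classes is therefore incomplete.
\end{abstract}

\maketitle

\section{Introduction}

Piles of rice \cite{frette} and of superconducting vortices
\cite{field} respond to a slow drive with avalanches of widely
different sizes. The size $s$ is commonly described by a power law
$P(s)\sim s^{-\tau_s}$, cut off at $s\sim L^D$ in a system of length
$L$. Self-organized criticality \cite{btw} accounts for such laws with
simple automata. One of its basic questions is which features of an
automaton determine $\tau_s$ and $D$.

In critical slope models a column topples when the local slope exceeds
a threshold. The best known example is the Oslo model \cite{oslo},
whose thresholds are redrawn at random after each toppling. Paczuski
and Boettcher \cite{pb} noticed that the number of topplings then moves
like an elastic interface dragged at one end. V\'azquez and
Sotolongo-Costa \cite{vs} combined this picture with scaling arguments
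and the one-loop renormalization group (RG) \cite{nstl,nf}. They
obtained $\tau_s=2-1/D$ and $D=d+\zeta$, where $\zeta$ is the roughness
exponent. They found two universality classes, according to whether the
correlator of the pinning force decays or is periodic. In $d=1$ their
values are $\tau_s=3/2$, $D=2$ for the first class and $\tau_s=D=1$ for
the second.

Later work has refined the numbers and kept the classification. The RG
has been carried to two \cite{lwc} and three \cite{sw} loops, and the
periodic class has been related to loop-erased random walks \cite{wf}.
Simulations of the Oslo model suggest $D=9/4$ \cite{gdm}, a value
supported by a hydrodynamic argument \cite{shw}. Deterministic chaotic
piles were found numerically to share the Oslo exponents \cite{vieira}.
Closest in spirit to what follows, De Los Rios, Valleriani and Vega
\cite{dvv} reported that a quasiperiodic updating rule can change the
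exponents of the Bak--Sneppen model, while a chaotic one does not. On
the rigorous side, heavy-tailed avalanches have been established for
activated random walk \cite{hjjm}. We know of no published proof of
nontrivial exponents for an undirected critical slope model.

In the present work we give such a proof. We take the interface
automaton with a periodic correlator and let the period be an
irrational number of topplings. We first rewrite the stationary pile as
a recursion for a function on the circle. We then show that this
recursion regenerates, and compute the exponents from the statistics of
its cycles. The result is $\tau_s=10/7$, $D=7/4$ and $\zeta=3/4$. The
relations $\tau_s=2-1/D$ and $D=1+\zeta$ are thus confirmed, but in a
new class.

\section{The model}

A pile of $L$ columns with heights $z_i$ is initially empty. Grains are
dropped on column $1$ one at a time, and the pile relaxes completely
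between additions. Column $i$ passes a grain to column $i+1$ whenever
$z_i-z_{i+1}>m_i^c$. At the open end $z_{L+1}=0$. Let $h_i(t)$ be the
number of topplings of column $i$ after $t$ grains, with $h_0=t$. Then
$z_i=h_{i-1}-h_i$, and the slope is the discrete Laplacian of $h$
\cite{pb,vs}. The threshold is
\begin{equation}
m_i^c=\mu_i+a\cos 2\pi(\theta_i+\omega h_i),\qquad 0<a<1/2 .
\label{eq:model}
\end{equation}
The $\mu_i$ are uniform on $[1+a,2+a]$, the $\theta_i$ are uniform on
the circle $\mathbb R/\mathbb Z$, and all are independent. The pinning
force has the periodic correlator
$\Delta(h)=\frac1{12}+\frac{a^2}{2}\cos2\pi\omega h$.

Let $\|x\|$ be the distance from $x$ to the nearest integer. We assume
that for every $\kappa>0$ there is $c_\kappa>0$ with
$\|q\omega\|\ge c_\kappa q^{-1-\kappa}$ for all integers $q\ge1$. This
holds for almost every $\omega$, and for every algebraic irrational
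such as the golden mean. Let $Q(\epsilon)$ be the least integer such
that $0,\omega,\dots,Q\omega$ meet every arc of length $\epsilon$. We
use two standard consequences of the assumption,
\begin{equation}
Q(\epsilon)\le\epsilon^{-1-o(1)},\qquad
\sum_{j=1}^K\|j\omega\|^{-1}\le K^{1+o(1)} .
\label{eq:dio}
\end{equation}
The first follows from the continued fraction of $\omega$. The second
holds because the points $j\omega$, $|j|\le K$, are
$K^{-1-o(1)}$-separated.

In an avalanche column $i$ topples $w_i=h_i(t+1)-h_i(t)$ times. The
size is $s=\sum_i w_i$. The columns that topple form an interval
$1,\dots,R$. The lag of the interface behind the driven end is
$U_i(t)=t-h_i(t)$. Probabilities $P$ and averages $\langle\cdot\rangle$
refer to the disorder at a fixed $t\ge L(L+1)$. We shall see that they
do not depend on $t$.

Our result is the following. {\em There is $a_0(\omega)>0$ such that,
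for $0<a<a_0$ and every $\kappa>0$,}
\begin{align}
P(R\ge r)&=r^{-3/4+o(1)}, && r\le L, \label{eq:R}\\
P(s>S)&=S^{-3/7+o(1)}, && S\le L^{7/4-\kappa}, \label{eq:S}\\
\langle s\,;\,L^{7/4-\kappa}<s<L^{7/4+\kappa}\rangle
&=[1-o(1)]\langle s\rangle, && \langle s\rangle=L, \label{eq:D}\\
P\big(|U_i(t)-U_i(t')|>r^{3/4+\kappa}\big)&=o(1), && i\le r\le L .
\label{eq:U}
\end{align}
{\em Moreover $U_r(t+q)-U_r(t)=q$ with probability $1-o(1)$ for
$q=\lfloor r^{3/4-\kappa}\rfloor$.} Here $\langle s;E\rangle$ means
$\langle s\one_E\rangle$. The terms $o(1)$ vanish as $r$, $S$ or $L$
grows, uniformly in the remaining variables. Equation (\ref{eq:S}) says
that $\tau_s=10/7$, eq.~(\ref{eq:D}) that $D=7/4$, and the statements
on $U$ that $\zeta=3/4$. The roughness is that of the fluctuations in
time, so the static distortion of a given sample does not enter.

\subsection{Recursion from the open end}

Since slopes are integers, column $i$ is stable when
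$z_i\le z_{i+1}+1+e_i(\omega h_i)$. Here $e_i$ is the indicator of the
arc $J_i=\{\phi:\mu_i+a\cos2\pi(\theta_i+\phi)\ge2\}$. With probability
$1-2a$ the arc is empty and we call the site {\em plain}. Otherwise we
call it a {\em pin}. The arc of a pin has a uniform center and an
independent length $\lambda$ with density
$\frac\pi2\sin\pi\lambda$.

Topplings of the neighbors can only increase the slope at $i$. A
toppling therefore never takes $h$ above a stable configuration, and
$h(t)$ is the smallest stable configuration with $h_0=t$
\cite{middleton,dhar}.

We now number the sites from the open end, $n=L+1-i$, and put
$g_n=z_i-n$ and $\phi_n=\omega[h_{i-1}-n(n+1)/2]$. After a fixed shift
of each $\theta_n$, a stable configuration becomes a {\em path}
\begin{equation}
\phi_n=\phi_{n-1}+\omega g_n,\qquad
g_n\le g_{n-1}+e_n(\phi_{n-1}),
\label{eq:path}
\end{equation}
with $g_0=0$. A related path representation is used for activated
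random walk in Ref.~\cite{hjj}. We also allow the initial condition
$g_0\le G_0(\phi_0)$, with $G_0$ an integer step function. The
{\em profile} $G_n(\phi)$ is the largest height $g_n$ of a path ending
at $\phi_n=\phi$. It obeys
\begin{equation}
G_n(\phi)=\max\{g\in\mathbb Z:\ g\le (G_{n-1}+e_n)(\phi-\omega g)\}.
\label{eq:rec}
\end{equation}
Unless stated otherwise $G_0=0$, and the recursion is continued beyond
$n=L$. Tracing back from a given end phase with $g_n=G_n(\phi_n)$
defines the {\em optimal path}.

By eq.~(\ref{eq:rec}), $u-G_n(\phi+\omega u)$ is the least integer $v$
with $u\le v+(G_{n-1}+e_n)(\phi+\omega v)$. It is thus nondecreasing in
the integer $u$. Induction from the driven end then shows that the
optimal path is the smallest stable configuration. Since
$0\le G_n\le n$, it has $h_i\ge0$ when $t\ge L(L+1)$, and so it is the
state of the pile. Time enters only through the end phase $\phi_L$, and
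the disorder is rotation invariant. The averages are therefore
independent of $t$, and $\phi_L$ may be taken uniform and independent
of the disorder. In particular $\langle w_i\rangle=1$ and
$\langle s\rangle=L$.

We write $M_n=\max G_n$ and $\osc G=\max G-\min G$. The {\em top set}
is the set where $G$ is maximal. The recursion is monotone and commutes
with the pointwise maximum of profiles. It satisfies
$M_n=\max(G_{n-1}+e_n)$ and $\min G_n\ge\min G_{n-1}$. We need two
further facts.

(a) If $G_0\ge g$ on an arc of length $\epsilon$ and
$nk\ge Q(\epsilon)$, then $G_n\ge g-k$ everywhere. Indeed,
nonincreasing heights in $[g-k,g]$ always form a path, and their sum
takes every value from $n(g-k)$ to $ng$.

(b) A plain site rotates the top set by $\omega\max G$. Hence, if the
top set $A$ contains an arc of length $\epsilon$, then $Q(\epsilon)$
plain sites turn $G$ into a rotation of $\max G-1+\one_A$.

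\subsection{Tilt symmetry}

Add an integer $j$ to $G_0$, and add to each $e_n$ an integer $b_n$
independent of the phases. Call the new solution $G'_n$ and put
$B_n=j+b_1+\dots+b_n$. Then
$G'_n(\phi+\omega\sum_{k\le n}B_k)-B_n$ solves eq.~(\ref{eq:rec}) with
initial profile $G_0$ and with $e_n$ rotated by
$\omega\sum_{k<n}B_k$. The rotated disorder has the original law. Up to
rotations, the process $G'_n-B_n$ therefore has the law of $G_n$. This
is the statistical tilt symmetry of depinning \cite{nf}.

Define
$\psi_m(G)=\langle M_m|G_0=G\rangle-\langle M_m|G_0=0\rangle$. This
function is monotone and rotation invariant, and
$\psi_m(G+j)=\psi_m(G)+j$. For a horizon $H$, the martingale
$\langle M_H|e_1,\dots,e_n\rangle$ equals $\psi_{H-n}(G_n)$ plus a
constant. Its increments are at most one in absolute value, because
$0\le e_n\le1$. For two solutions $G_n\le G'_n$ in the same disorder,
\begin{equation}
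X_n=\psi_{H-n}(G'_n)-\psi_{H-n}(G_n)
\label{eq:X}
\end{equation}
is then a nonnegative martingale with increments bounded by two. It
equals $j$ when $G'_n$ is a rotation of $G_n+j$. We also have
\begin{equation}
\psi_m(\one_A)\ge0.01\quad\text{for an arc $A$ with }|A|\ge0.01 .
\label{eq:psi}
\end{equation}
Indeed, the constant profile $1$ is the maximum of $100$ rotations of
$\one_A$, so $1=\psi_m(1)\le100\,\psi_m(\one_A)$.

Finally, let $G_n^\epsilon$ be the {\em weakened} solution, in which
every $\mu_n$ is lowered by $\delta=2\pi a\epsilon$, and let
$M_n^\epsilon$ be its maximum. A weakened path rotated by at most
$\epsilon$ is a path of the original system. Thus
$G_n\ge M_n^\epsilon$ on an arc of length $\epsilon$. Let $b_n$ be the
indicator of $\mu_n-\delta<1+a$, which has mean $\delta$. Then
$\mu_n-\delta+b_n$ has the law of $\mu_n$. By tilt symmetry
$G_n^\epsilon+b_1+\dots+b_n$ has the law of $G_n$ up to rotations, and
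$\langle M_n-M_n^\epsilon\rangle=n\delta$. Markov's inequality gives
\begin{equation}
P(G_n>M_n-k\text{ on some arc of length }\epsilon)
\ge1-2\pi an\epsilon/k .
\label{eq:weak}
\end{equation}

\section{Stationary state}

The following picture may serve as a guide, although the proofs do not
rely on it. A peak of width $\epsilon$ appears in the profile at a rate
of order $\epsilon$. Its height performs a random walk, and reaches $k$
with probability $1/k$ in about $k^2$ sites. In that time it spreads
over the whole circle if $k^3\sim1/\epsilon$. All optimal paths must
then pass through the peak, so only a fraction $\epsilon$ of the
avalanches can cross it. Such a bottleneck occurs once in
$\epsilon^{-4/3}$ sites.

In the next two subsections $a$ is small, and the positive constants
$c,C$ and the terms $o(1)$ do not depend on it. We put
\[
N=\lfloor1/a\rfloor,\qquad \epsilon_0=a^{1/2},\qquad n_0=Q(0.01).
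\]
By eq.~(\ref{eq:dio}), $Q(\epsilon_0)/N\to0$ as $a\to0$.

\subsection{Bounds at finite distance}

Call a profile {\em tame} if $\osc G\le1$ and its top set contains an
arc of length $\epsilon_0$. Apply eq.~(\ref{eq:weak}) with $k=1$ at
site $n-Q(\epsilon_0)$, and require the remaining sites to be plain. By
(b),
\begin{equation}
P(G_n\text{ is not tame})\le2\pi an\epsilon_0+2aQ(\epsilon_0).
\label{eq:tame}
\end{equation}
For $n\le Q(\epsilon_0)$ it suffices that all sites be plain.

Next let $n>k$ and $k'=\lfloor k/3\rfloor$. Choose
$\epsilon=k^{-2+o(1)}$ with $Q(\epsilon)\le k'^2$, and apply
eq.~(\ref{eq:weak}) at site $n-k'$ with $k'$ in place of $k$. On that
event (a) gives $\min G_n\ge M_{n-k'}-2k'$, while
$M_n\le M_{n-k'}+k'$. Since $\osc G_n\le n$, we obtain for all $n$
\begin{equation}
P(\osc G_n>k)\le an\,k^{-3+o(1)} .
\label{eq:crude}
\end{equation}

The exponents require the sharper bound
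\begin{equation}
P(\osc G_n>k)\le n\,k^{-4+o(1)} .
\label{eq:sharp}
\end{equation}
To prove it, fix a small $\kappa>0$ and put
$K=\lceil k^{1-\kappa}\rceil$, $\ell=\lfloor K^{2-\kappa}\rfloor$,
$\epsilon_1=\ell^{-1/2}$ and $F_n=\langle M_n\rangle$. Call an event
negligible if its probability decays faster than any power of $k$.

By the Azuma--Hoeffding inequality, outside a negligible event we have
$|M_n-F_n|\le K/10$ and $b_1+\dots+b_n\le K/10$ for all $n\le\ell$.
Here the $b_n$ belong to the weakening by $\epsilon_1$. The first bound
also holds for $M_n^{\epsilon_1}+b_1+\dots+b_n$, which has the same
law. By (a), $\min G_n\ge M_{n-1}^{\epsilon_1}-Q(\epsilon_1)$, and
$Q(\epsilon_1)=o(K)$. Hence $|G_n-F_n|\le K/2$ everywhere. By tilt
symmetry, a solution started from any constant $g$, weakened by
$\epsilon_1$ or not, satisfies
\begin{equation}
|G_n(\phi)-g-F_n|\le K\quad\text{for all $\phi$ and all }n\le\ell ,
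\label{eq:conc}
\end{equation}
outside a negligible event. This proves eq.~(\ref{eq:sharp}) for
$n\le\ell$.

For $n>\ell$ take $\epsilon=(K\ell)^{-1+\kappa}$, so that
$Q(\epsilon)\le K\ell$. Apply eq.~(\ref{eq:weak}) at site $n-\ell$ and
renumber that site as $0$. Except with probability
$nk^{-4+O(\kappa)}$ there is an integer $g$ such that $G_0\le g+K$
everywhere and $G_0\ge g$ on an arc $I$ of length $\epsilon$. By
eq.~(\ref{eq:conc}), $G_\ell\le g+2K+F_\ell$. For a lower bound we
cross two paths, as in first-passage percolation \cite{aw}. Fix an end
phase $\phi$ and write phases as $\phi_n=\phi+\omega y_n$, with integer
positions $y_n$.

The slow path $y$ is the optimal path ending at $y_\ell=0$ for the
constant initial profile $g-5K$. Its heights lie within $K$ of
$g-5K+F_n$.

The fast path $y'$ starts in $I$, at a position
$y'_0\in[y_0-Q(\epsilon),y_0]$. Take any optimal path of the weakened
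system started at site $1$ from the constant $g-K$. Choose the first
height of $y'$ in $[g-Q(\epsilon_1),g]$ so that it lands within
$\epsilon_1$ of the initial phase of that path. From there let $y'$
follow the rotated copy of that path. Its heights are at least
$g-2K-1+F_n$. It gains at least $K$ per site on the slow path, so
$y'_\ell\ge y_\ell$.

The pointwise minimum of two paths satisfies eq.~(\ref{eq:path}). The
minimum of $y$ and $y'$ starts in $I$ with first height at most $g$. It
ends at $\phi$ with a height at least that of the slow path. Hence
$G_\ell(\phi)\ge g-6K+F_\ell$ and $\osc G_\ell\le8K\le k$. Since
$\kappa$ is arbitrary, eq.~(\ref{eq:sharp}) follows.

\subsection{Coalescence}

Call a profile {\em standard} if it equals $M-1+\one_A$, with $M$ an
integer and $A$ an arc of length in $[0.10,0.11]$. Call $n$ a
{\em regeneration site} if three conditions hold: $G_{n-1}$ is
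standard; site $n$ is a pin with length in $[0.01,0.02]$ and center
within $0.03$ of the center of $A$; and the next $n_0$ sites are plain.

Consider two tame profiles whose maxima differ by $j\ge0$, evolving in
the same disorder. Let
\[
{\cal N}=\{n:\ Q(\epsilon_0)<n\le N,\ \|nj\omega\|\le0.001\}.
\]
By the pigeonhole principle ${\cal N}$ has at least $cN$ elements.
Given the previous ones, each of the following steps therefore occurs
with probability at least $c$.

(1) The next pin comes within $N$ sites, has length in $[0.6,0.7]$, and
covers an arc of length $\epsilon_0$ in each top set. Both maxima rise
by one, and both new top sets lie in its arc.

(2) The next pin comes at a distance in ${\cal N}$. By (b) both
oscillations are then at most one, and both top sets lie in one arc of
length $0.701$. The pin has length in $[0.2,0.25]$ and misses that arc.
The maxima do not change, and its arc joins both top sets.

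(3) The next pin comes at a distance in ${\cal N}$, when the top sets
share an arc of length $0.199$. It lies inside that arc, has length in
$[0.10,0.11]$, and is followed by $n_0$ plain sites. The profiles are
now standard. They differ by the constant $j$ and a rotation, and
coincide if $j=0$.

(4) The next pin comes at a distance in ${\cal N}$ from the last one,
and is a regeneration site for both profiles.

Thus, with probability at least $c$, two tame profiles complete a
common regeneration within $5N$ sites.

We next show that the difference $j$ cannot stay fixed for long. If
$G_n\le G'_n$ are tame and their maxima differ by $j\ge1$, the
martingale (\ref{eq:X}) with $H\ge n+5N$ satisfies
\begin{equation}
\langle|X_{n+5N}-j|\,\big|\,e_1,\dots,e_n\rangle-|X_n-j|
\ge c\|j\omega\| .
\label{eq:tanaka}
\end{equation}
The process $|X-j|$ is a submartingale, and it vanishes at the end of
step (3). It is therefore enough to show that from there it grows by
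$c\|j\omega\|$ on average.

Suppose that the next pin comes at a distance $m\in(n_0,N]$ from that
of step (3), has length in $[0.01,0.02]$, and is followed by $n_0$
plain sites. For each $m$ this has probability at least $c/N$. Let
$\vartheta$ be the offset of its center from that of the first standard
arc. For the second arc the offset is $\vartheta-mj\omega$. After the
plain sites, the value of $\psi$ for each profile is its maximum before
the pin plus $\Phi(\text{offset})$, with the same function $\Phi$.
Hence $X-j=\Phi(\vartheta-mj\omega)-\Phi(\vartheta)$.

If $\|\vartheta\|\le0.04$ the pin lies in the top set, and
$\Phi\ge0.01$ by (b) and eq.~(\ref{eq:psi}). If $\|\vartheta\|>0.065$
it misses the top set, and $\Phi\le0$. The truncation of $\Phi$ to
$[0,0.01]$ thus has a first Fourier coefficient of modulus at least
$c$. It follows that
\[
\int_0^1|\Phi(\vartheta-b)-\Phi(\vartheta)|\,d\vartheta
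\ge c|e^{2\pi ib}-1|\ge c\|b\| .
\]
Summing over $m$ and using
$\|mj\omega\|+\|(m+1)j\omega\|\ge\|j\omega\|$ proves
eq.~(\ref{eq:tanaka}).

Now start two solutions from constants differing by at most $k$. Let
$j_n\ge0$ be the difference of their maxima, and take $H=5NI$ with $I$
an integer. Since $X\ge0$, we have
$\langle|X_H-j|\rangle-|X_0-j|\le2X_0\le2k$. We sum
eq.~(\ref{eq:tanaka}) over $n=0,5N,\dots,H-5N$ and then over $j$, a
discrete form of Tanaka's local time argument. This gives
\[
\sum_n P(\text{both tame at $n$},\ 1\le j_n\le10k)
\le Ck\sum_{j\le10k}\|j\omega\|^{-1}.
\]
Choose $I=k^{2+o(1)}$, independent of $a$, so that the right side is at
most $I/10$. Put $T(k)=5NI$. One of the terms on the left is at most
$0.1$. By tilt symmetry $\langle j_n\rangle\le k$, so
$P(j_n>10k)\le0.1$. Assume for the moment that
\begin{equation}
P(G_n\text{ is tame})\ge0.9
\label{eq:hyp}
\end{equation}
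for all $n<T(k)$. Then at some $n\le T(k)-5N$ both profiles are tame
and $j_n=0$ with probability at least $0.6$. Steps (1)--(4) show that
{\em with probability at least $c$ the two solutions merge and then
regenerate within $T(k)$ sites}. By monotonicity the same happens to
every solution lying between them.

Let ${\cal E}$ be a set of profiles invariant under rotations and under
the addition of constants. Let $u_n(k)=P(\osc G_n>k)$. For every
integer $m\ge1$,
\begin{equation}
P(G_n\in{\cal E})\le m\max_{n'<n}u_{n'}(k)+(1-c)^m
+m\max_{n'\le mT(k)}P(G_{n'}\in{\cal E}),
\label{eq:ren}
\end{equation}
provided eq.~(\ref{eq:hyp}) holds before site $n$. This is trivial for
$n\le mT(k)$. Otherwise divide the last $mT(k)$ sites into $m$ blocks.
At the start of each block, enclose the profile between the constants
$\min G$ and $\max G$. The first term bounds the probability that one
of these oscillations exceeds $k$. The second bounds the probability
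that none does but no enclosing pair merges within its block. If a pair
merges, $G_n$ equals the solution started from the constant $\max G$ at
the beginning of that block. This gives the third term.

We now prove by induction on $n$ that eq.~(\ref{eq:hyp}) holds and that
$u_n(k)\le k^{-1/4}$ for all $k\ge k_1$, with $k_1$ independent of $a$.
Both statements are clear for $n=0$. Use eq.~(\ref{eq:ren}) with
${\cal E}=\{\osc G>k\}$, with $\lceil k^{5/4}\rceil$ in place of $k$,
and with $m=\lceil\log^2k\rceil$. Since $aN\le1$,
eq.~(\ref{eq:crude}) gives
\[
u_n(k)\le mk^{-5/16}+(1-c)^m+k^{-1/2+o(1)}\le k^{-1/4}
\]
for $k\ge k_1$, if $k_1$ is large enough. Next let ${\cal E}$ be the
set of profiles that are not tame. Choose $m$ with $(1-c)^m\le0.03$,
and then $k\ge k_1$ with $mk^{-1/4}\le0.03$. Now $mT(k)\le CN$, so by
eq.~(\ref{eq:tame}) the third term of eq.~(\ref{eq:ren}) is at most
$0.03$ when $a$ is smaller than some $a_0$. This closes the induction.

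\subsection{Regeneration cycles}

From now on $a<a_0$ is fixed, and constants may depend on it. Let
$u(k)=\sup_nu_n(k)$. Repeat the last estimate with $k^{1+\kappa}$ in
place of $k^{5/4}$, and with eq.~(\ref{eq:sharp}) in place of
eq.~(\ref{eq:crude}). This gives
\[
u(k)\le\lceil\log^2k\rceil\,u(k^{1+\kappa})+k^{-2+2\kappa+o(1)} .
\]
A bound $u(k)\le k^{-\alpha+o(1)}$ thus improves to one with exponent
$\min\{(1+\kappa)\alpha,\,2-2\kappa\}$. Starting from $\alpha=1/4$ and
iterating finitely many times, for each $\kappa$, we find
\begin{equation}
u(k)\le k^{-2+o(1)} .
\label{eq:u}
\end{equation}
The same blocks, with $k=\ell^{1/2-o(1)}$ and $mT(k)\le\ell$, show that
for any $\ell$ consecutive sites
\begin{equation}
P(\text{none of them is a regeneration site})
\le mu(k)+(1-c)^m\le\ell^{-1+o(1)} .
\label{eq:gap}
\end{equation}

Let $n$ be a regeneration site with arc $J$, and let $M=M_{n-1}$.
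Compare $G$ with the solution restarted at site $n-1$ from the constant
$M$. The restarted solution lies above $G$, and by (b) the two agree
from site $n+n_0$ on. Trace back an optimal path of the restarted
solution through the plain sites. Off the top set its height is $M$, so
it moves by $\omega$ per site relative to that set. Within $n_0$ sites
it enters the top set, and then stays in it. It therefore has
$\phi_{n-1}\in J$ and $g_{n-1}=M$. Since $G_{n-1}=M$ on $J$, it is also
the optimal path for $G$.

A {\em cycle} runs from one regeneration site up to, but not including,
the next. The conditions defining a regeneration site concern three
independent things: the earlier sites, the offset of the center of $J$,
and the length of $J$ together with the sites that follow. The earlier
sites affect the restarted solution only through $M$, which the tilt
symmetry removes. Describe each cycle by its restarted solution, with
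the tilt undone and phases measured from the center of $J$. The cycles
are then independent and identically distributed. The offsets are
independent of them and of each other, and are uniform on
$[-0.03,0.03]$.

Let $\Lambda$ be the length of a cycle. It is aperiodic, because a
plain site can be inserted before the next regeneration. We apply the
renewal theorem \cite{asmussen} to eq.~(\ref{eq:gap}). It gives
$\langle\Lambda\rangle<\infty$ and
$\langle(\Lambda-\ell)_+\rangle\le\ell^{-1+o(1)}$, so that
\begin{equation}
P(\Lambda>\ell)\le\ell^{-2+o(1)} .
\label{eq:Lambda}
\end{equation}
Applied to eq.~(\ref{eq:hyp}), it shows that the profile is tame with
probability at least $0.85$ at any sufficiently large distance after a
regeneration.

Let $B$ and $V$ be the sums of $\osc G_n$ and $(\osc G_n)^\beta$ over a
cycle, for the restarted solution. For $1<\beta<2$,
eq.~(\ref{eq:u}) and the renewal theorem give $\langle V\rangle<\infty$,
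and eq.~(\ref{eq:Lambda}) gives $\langle\Lambda^\beta\rangle<\infty$.
Since $B\le V^{1/\beta}\Lambda^{1-1/\beta}$, H\"older's inequality
shows that $\langle B^p\rangle<\infty$ for $1/p=2/\beta-1/\beta^2$.
Letting $\beta\to2$,
\begin{equation}
\langle B^p\rangle<\infty\quad\text{for all }p<4/3 .
\label{eq:B}
\end{equation}

\section{Scaling exponents}

We use two standard martingale inequalities \cite{hh}. For a martingale
$Z$ with increments $\xi_k$ and $1<p\le2$,
\begin{equation}
\Big\langle\max_{m\le r}|Z_m-Z_0|^p\Big\rangle
\le C\sum_{k\le r}\langle|\xi_k|^p\rangle .
\label{eq:burk}
\end{equation}
If the increments are bounded, $\sigma$ is a stopping time and
$\beta\ge1$, then
$\langle|Z_\sigma-Z_0|^{2\beta}\rangle\le C\langle\sigma^\beta\rangle$.

\subsection{Fluctuations of the interface}

The lag is $U_i=z_1+\dots+z_i$. It equals a quantity independent of $t$
minus the sum of the deficits $M_n-g_n$ along the optimal path, over
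$L-i<n\le L$.

Follow the path through successive cycles, toward the open end. Let
$\chi_k$ be its phase on entering the $k$th cycle, measured from the
center of the standard arc at the end of that cycle. The cycle and
$\chi_k$ determine the total deficit $Y_k\in[0,B_k]$. They also
determine the exit phase, which lies within $0.01$ of the center of the
regeneration pin. The next entry phase $\chi_{k+1}$ is this exit phase
plus an independent offset. Thus $\chi_k$ is a Markov chain. From every
state its transition law dominates $2/3$ of the uniform law on
$[-0.02,0.02]$, so it converges exponentially fast, uniformly in the
starting point.

The function $\langle Y_1|\chi_1=\chi\rangle$ is bounded by
$\langle B\rangle$. Let $\bar Y$ be its stationary mean. Then
$f(\chi)=\sum_{k\ge1}(\langle Y_k|\chi_1=\chi\rangle-\bar Y)$ is
bounded, and $Y_1+\dots+Y_m-m\bar Y+f(\chi_{m+1})$ is a martingale. Its
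increments are at most $B_m+C$ in absolute value. Put
$W=r^{3/4+\kappa}$ and take $p$ close to $4/3$. Equations (\ref{eq:B})
and (\ref{eq:burk}) give, for any $\chi_1$,
\begin{equation}
P\Big(\max_{m\le r}|Y_1+\dots+Y_m-m\bar Y|>W/4\Big)
\le CrW^{-p}\le Cr^{-\kappa}.
\label{eq:max}
\end{equation}

Fix $L-i<n_1<n_2\le L-n_0$. Consider the event that $n_1$ and $n_2$ are
regeneration sites and that the deficit between them differs from
$m\bar Y$ by more than $W/4$, where $m$ is the number of cycles between
them. Its probability is also at most $Cr^{-\kappa}$. To see this,
decompose it according to $m$ and number the $m$ cycles in reverse
order, which preserves their law. The entry phase is independent of
them because $\phi_L$ is uniform. The resulting events are disjoint,
since each fixes the total length of the first $m$ cycles. Each is
contained in the event of eq.~(\ref{eq:max}).

Let $v=\lfloor r^{\kappa/3}\rfloor$. By eq.~(\ref{eq:gap}), with
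probability $1-o(1)$ there are such regeneration sites within $v$ of
both ends of the interval. A union bound over their positions costs a
factor $v^2$. By eq.~(\ref{eq:u}), the deficit on the remaining sites
has mean at most $Cv=o(W)$. This last bound alone covers the case
$i\le2v$. The term $m\bar Y$ is the same for $t$ and $t'$, and
eq.~(\ref{eq:U}) follows.

\subsection{Range of the avalanches}

We now locate the bottlenecks by a sequence of trials. A trial begins
at a regeneration site $\nu$. The profile at site $\nu+n_0$ is
$M+\one_A$, with $|A|\in[0.01,0.02]$. Make a second copy $G^-$ of the
system, differing only at site $\nu_1=\nu+n_0+1$. If that site is a pin
whose arc $J$ has length in $[0.1,0.9]$, replace $J$ by the concentric
arc $J^-$ that is shorter by $\epsilon\le0.05$. The trial ends at the
first later common regeneration site $\sigma$. It is a {\em success} if
$\max G_{\sigma-1}>\max G^-_{\sigma-1}$. The next trial starts from $G$
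at $\sigma$. The lengths and outcomes of successive trials are
independent and identically distributed.

After a success, every optimal path of $G$ traced back from beyond the
trial has height $\max G_{\sigma-1}$ at site $\sigma-1$. It cannot be a
path of the second copy. Hence $\phi_{\nu_1-1}\in J\setminus J^-$,
which is a set of measure $\epsilon$.

We first bound the length of a trial, uniformly in $\epsilon$:
\begin{equation}
P(\sigma-\nu>\ell)\le\ell^{-2+o(1)} .
\label{eq:sigma}
\end{equation}
Let $\ell'=\lfloor\ell^{1-\kappa}\rfloor$, and divide the sites from
$\nu_1+1$ to $\nu+\ell$ into blocks of length $3\ell'$. Call a block
regular if each copy has a regeneration site in its first third. Given
the earlier sites, the probability that the block is regular but the
copies are not both tame at the end of its second third is at most
$0.3$. If both are tame, steps (1)--(4) give a common regeneration in
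the last third with probability at least $c$. So a block is regular and
without a common regeneration with conditional probability at most
$1-0.7c$.

If $\sigma-\nu>\ell$ and some block is not regular, one of the copies
has a cycle of length at least $\ell'$ that starts before
$\min(\sigma,\nu+\ell)$. Each cycle is independent of the event that it
starts before that site. The first cycle of $G^-$ has a law with
bounded density relative to that of an ordinary cycle. Therefore
\[
P(\sigma-\nu>\ell)\le
C\langle\min(\sigma-\nu,\ell)\rangle P(\Lambda\ge\ell')
+(1-0.7c)^{c\ell^{\kappa}} .
\]
Bounding the average by $\ell$ and using eq.~(\ref{eq:Lambda}) gives
$C\ell^{-1+3\kappa}$. The average is then at most $C\ell^{3\kappa}$,
and a second application gives $C\ell^{-2+6\kappa}$. This proves
eq.~(\ref{eq:sigma}).

To bound the probability of success we use the martingale
$X_n=\psi_{H-n}(G_n)-\psi_{H-n}(G_n^-)$, for $n\ge\nu_1$ and large $H$.
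Let $\Psi(\lambda)$ be the mean of $\psi_{H-\nu_1}(G_{\nu_1})-M$ when
site $\nu_1$ is a pin of length $\lambda$. This function is
nondecreasing. Compare concentric arcs of lengths $0.1$ and $0.8$. With
probability at least $c$ the short one misses $A$, the long one
contains it, and $n_0$ plain sites follow. The first profile is then at
most $M+1$, while the second is a rotation of $M+1+\one_A$. By
eq.~(\ref{eq:psi}) and the martingale property,
$\Psi(0.8)-\Psi(0.1)\ge c$. The density of lengths is bounded below on
$[0.1,0.9]$, so
\[
\langle X_{\nu_1}\rangle\ge
c\int_{0.1}^{0.9}[\Psi(\lambda)-\Psi(\lambda-\epsilon)]\,d\lambda
\ge c\epsilon[\Psi(0.8)-\Psi(0.1)]\ge c\epsilon .
\]

Stop $X$ at $\min(\sigma+n_0,H)$. Its mean is unchanged. Since
$X_{\nu_1}\le1$, eq.~(\ref{eq:sigma}) bounds its moment of order
$2\beta$ for every $\beta<2$, uniformly in $\epsilon$ and $H$. At site
$\sigma+n_0$ it equals $\max G_{\sigma-1}-\max G^-_{\sigma-1}$, which
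vanishes unless the trial succeeds. H\"older's inequality and the limit
$H\to\infty$ give $c\epsilon\le CP(\text{success})^{1-1/(2\beta)}$.
Letting $\beta\to2$,
\begin{equation}
P(\text{success})\ge\epsilon^{4/3+o(1)} .
\label{eq:success}
\end{equation}

Take $\epsilon=r^{-3/4+\kappa}$ and consider the $r$ sites next to the
driven end. By eq.~(\ref{eq:gap}), the first half of them contains a
regeneration site except with probability $r^{-1+o(1)}$. By
eqs.~(\ref{eq:sigma}) and (\ref{eq:burk}) with $p=7/4$, the next
$\lfloor cr\rfloor$ trials are completed by site $L$ except with
probability $Cr^{-3/4}$. By eq.~(\ref{eq:success}), the probability
that all of them fail decays faster than any power of $r$.

If one succeeds, there is a column $i\le r$ for which $\omega h_i(t)$
stays in two fixed arcs of total length $\epsilon$. The values of $h_i$
then lie in a set of integers of density $\epsilon$. Since
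$h_i(t)/t\to1$, at most a fraction $\epsilon$ of the avalanches topple
column $i$, and hence column $r$. The mean of this fraction over the
disorder is $P(R\ge r)$. Since $\kappa$ is arbitrary,
\begin{equation}
P(R\ge r)\le r^{-3/4+o(1)} .
\label{eq:Rup}
\end{equation}
In particular, $q=\lfloor r^{3/4-\kappa}\rfloor$ grains leave $h_r$
unchanged with probability $1-o(1)$. This is the statement following
eq.~(\ref{eq:U}).

For the reverse bound take $q=\lceil r^{3/4+\kappa}\rceil$ and let
$\Gamma_i=h_i(t+q)-h_i(t)$. By eq.~(\ref{eq:U}) with $\kappa/2$, the
ratio $\Gamma_i/q$ tends to one in probability, uniformly for $i\le r$.
Thus $qP(R\ge r)\ge P(\Gamma_r>0)=1-o(1)$, which completes the proof of
eq.~(\ref{eq:R}).

\subsection{Size of the avalanches}

Let $s_r=w_1+\dots+w_r$, whose mean is $r$. Then
$P(s>S)\le P(R\ge r)+r/S$. We take $r=\lceil S^{4/7}\rceil$ and use
eq.~(\ref{eq:Rup}). If this $r$ exceeds $L$ we use $P(s>S)\le L/S$
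instead. In both cases $P(s>S)\le S^{-3/7+o(1)}$, and integration gives
\begin{equation}
\langle s_r\,;\,s\le S\rangle\le S^{4/7+o(1)} .
\label{eq:small}
\end{equation}

Let $q$ and $\Gamma_i$ be as above. Since $\Gamma_i\ge0$ has mean $q$,
we have
$\langle|\Gamma_i-q|\rangle=2\langle(q-\Gamma_i)_+\rangle=o(q)$. The
sum $\Sigma=\Gamma_1+\dots+\Gamma_r$ therefore satisfies
$\langle|\Sigma-rq|\rangle=o(rq)$. But $\Sigma$ is the sum of $q$
consecutive values of $s_r$, each of them at most $\Sigma$. Hence
\begin{equation}
\langle s_r\,;\,s_r\le2rq\rangle\ge
q^{-1}\langle\Sigma\,;\,\Sigma\le2rq\rangle=[1-o(1)]\,r .
\label{eq:large}
\end{equation}
For $r=L$, eqs.~(\ref{eq:small}) and (\ref{eq:large}) give
eq.~(\ref{eq:D}).

Finally let $S$ be in the range of eq.~(\ref{eq:S}), and take
$r=\lceil S^{4/7+\kappa'}\rceil$ with $\kappa'$ small enough that
$r\le L$. The right side of eq.~(\ref{eq:small}) is then $o(r)$.
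Subtracting it from eq.~(\ref{eq:large}) gives
$2rq\,P(s>S)\ge[1-o(1)]r$. The exponent of $q$ as a power of $S$ can be
taken arbitrarily close to $3/7$, which proves eq.~(\ref{eq:S}).

\section{Comparison with random and periodic pinning}

Table \ref{tab:1} compares our exponents with those of the two known
classes. For rational $\omega$ with denominator $q$ the lag $U_i(t)$
has period $q$, so $w_i\le q$ and $s\le qL$. The model (\ref{eq:model})
then has $D=1$, as predicted in Ref.~\cite{vs}. For typical irrational
$\omega$, an arbitrarily weak modulation gives $D=7/4$. Periodicity of
the correlator therefore does not decide the class of the automaton.
The size of a grain supplies a second period, which is lost when $h$ is
treated as a continuous variable.

Incommensurate pinning does not act as random pinning either. Our value
$\zeta=3/4$ lies below the one-loop value $\zeta=1$ and below all the
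later estimates in the table. A weaker form of this conclusion holds
for every $a<1/2$. Weaken the system by $\epsilon=\|q\omega\|$. The
weakened lag at time $t$ is at most $U_i(t)$ and at most $U_i(t+q)$. By
tilt symmetry its mean is smaller than theirs by at most
$\delta L(L+1)/2$. Hence
\[
\langle|U_i(t+q)-U_i(t)|\rangle\le2\pi a\|q\omega\|L(L+1).
\]
Take for $q$ a continued fraction denominator with
$q=L^{1+\kappa+o(1)}$. The right side is then $o(q)$, and the argument
leading to eq.~(\ref{eq:large}) shows that avalanches larger than
$L^{2+2\kappa}$ carry a vanishing fraction of $\langle s\rangle$. Thus
$D\le2$ for all these amplitudes.

The pair $\tau_s=10/7$, $D=7/4$ also occurs in two-dimensional directed
stochastic sandpiles \cite{directed}. There it comes from an
Edwards--Wilkinson equation for the avalanche front, and we claim no
mapping between the two problems.

\begin{table}[h]
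\begin{tabular}{llllll}
\hline\hline
Pinning & Method & $\zeta$ & $D$ & $\tau_s$ & Ref.\\ \hline
Periodic, commensurate & RG & 0 & 1 & 1 & \cite{vs}\\
Periodic, incommensurate & proof & 3/4 & 7/4 & 10/7 & this work\\
Random & one-loop RG & 1 & 2 & 3/2 & \cite{vs}\\
Random & resummed three-loop RG & 1.266(20) & & & \cite{sw}\\
Random & conjectured from simulations & 5/4 & 9/4 & 14/9 & \cite{gdm}\\
\hline\hline
\end{tabular}
\caption{Exponents of one-dimensional critical slope models driven at
one end.}
\label{tab:1}
\end{table}

\section{Conclusions}

Critical slope models have a universality class in addition to those of
random and commensurate periodic pinning. For a weak incommensurate
modulation of the thresholds we have proved that $\tau_s=10/7$, $D=7/4$
and $\zeta=3/4$. These values are the same for almost every period and
for all small amplitudes. They satisfy the scaling relations of
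Refs.~\cite{pb,vs}, which here are consequences of the solution.

The result concerns disorder-averaged tails in one dimension, and
leaves room for corrections slower than any power. We have not
estimated $a_0$, and for larger amplitudes we have shown only that
$D\le2$. We have not determined the dynamic exponent or the
distribution of durations, nor the exact exponents of the random class.

\end{document}
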